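\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{hyperref}

\def\er{{\mathbb R}}
\def\Pr{{\mathbb P}}
\def\Ex{{\mathbb E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Comparing moments of log-concave random variables\\ by a single crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of Murawski's three theorems on moments of a real log-concave random variable $X$. They say that $\|X\|_p\le\frac pq\|X\|_q$ when $X$ has mean zero, that without centering the ratio $\|X\|_p/\|X\|_q$ is largest for a shifted exponential distribution, and that the best absolute constant in front of $\frac pq$ is then $C_0=e^{W(1/e)}$. All three follow from one observation: after rescaling, the tail of $|X|$ crosses the tail of the modulus of a suitable shifted exponential variable only once. No localization theorem is needed. The last bound comes out in the stronger form $\|X\|_p\le C_0^{1-q/p}\,\frac pq\,\|X\|_q$ for $p\ge q\ge1$, which is optimal for every value of $p/q$.
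\end{abstract}

\section{Introduction}

For a real random variable $X$ the quantity $\|X\|_p=(\Ex|X|^p)^{1/p}$ is nondecreasing in $p$. Many arguments in probability and convex geometry need a bound on how fast it can grow, and log-concavity provides one. We call $X$ log-concave if it is a.s.\ constant or has a density whose logarithm is concave, the value $-\infty$ being allowed. In the second case, by Pr\'ekopa's theorem \cite{Pre}, both tails $x\mapsto\Pr(X>x)$ and $x\mapsto\Pr(-X>x)$ are log-concave functions on $\er$. In particular, all moments of $X$ are finite.

Throughout, $E$ has density $e^{-x}$ on $[0,\infty)$. Barlow, Marshall and Proschan \cite{BMP} showed that among nonnegative or symmetric log-concave variables, $E$ has the largest ratio $\|X\|_p/\|X\|_q$, where $p>q>0$. For $q\geq1$ this ratio is at most $p/q$. Murawski \cite{Mur} proved three theorems about what happens without such assumptions, and our aim is to give simpler proofs of all of them. The first concerns centered variables.

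\begin{theorem}\label{thm:mean}
If $X$ is log-concave and $\Ex X=0$, then $\|X\|_p\le\frac pq\|X\|_q$ whenever $p\ge q\ge1$.
\end{theorem}

The exact constant in the centered class was studied by Eitan \cite{Eit}, who reduced the question to a one-parameter family of two-sided exponential distributions. He conjectured that $E-1$ is extremal when $p$ and $q$ are even integers, and proved this for $q=2$ and, with a computer, for $p<100$. Melbourne, Roysdon, Tang and Tkocz \cite{MRTT} found the exact constant for $q=1$.

The other two theorems make no assumption on the mean.

\begin{theorem}\label{thm:shift}
Let $p>q>0$. Among nonzero log-concave random variables, the ratio $\|X\|_p/\|X\|_q$ attains its maximum at $X=E-t$ for some $t\ge0$.
\end{theorem}

Let $w=W(1/e)\approx0.2785$ be the solution of $we^w=1/e$, and put $C_0=e^w=\frac1{ew}$.

\begin{theorem}\label{thm:const}
If $X$ is log-concave and $p\ge q\ge1$, then
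\[
\|X\|_p\le C_0^{1-q/p}\,\frac pq\,\|X\|_q\le C_0\,\frac pq\,\|X\|_q .
\]
The factor $C_0^{1-q/p}$ cannot be lowered for any fixed value of $p/q$, and $C_0$ cannot be replaced by a smaller absolute constant. This remains so if only $q\ge2$ is allowed.
\end{theorem}

In \cite{Mur} this is proved for $q\ge2$, with the constant $C_0$. There Theorem \ref{thm:shift} is obtained from the localization theorem of Fradelizi and Gu\'edon \cite{FG}, Lagrange multipliers and an analysis of limiting cases. Theorems \ref{thm:mean} and \ref{thm:const} are proved by two separate, long chains of estimates. We derive all three from the following comparison.

\begin{theorem}\label{thm:main}
Let $X$ be a nonconstant log-concave random variable, and let $\rho$ be the least nonzero number among $\Pr(X>0)$ and $\Pr(X<0)$. For every $q>0$ there is $t\in[0,\ln(1/\rho)]$ such that
\[
\frac{\|X\|_p}{\|X\|_q}\le\frac{\|E-t\|_p}{\|E-t\|_q}\qquad\text{for all }p\ge q.
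\]
\end{theorem}

For $X\ge0$ we have $\rho=1$ and $t=0$, which is the result of \cite{BMP}. For centered $X$ we get $t\le1$, and this bound on the shift is what brings Theorem \ref{thm:mean} into the same scheme. We use only that $X$ has no atoms and that both of its tails are log-concave. So all four theorems also hold for the bi-log-concave distributions of \cite{DKW}.

Deducing moment inequalities from a single crossing of tails is classical, see \cite{BMP,KN}. The closest earlier arguments are those of \cite{Eit} and \cite{MRTT}, which count the crossings of a centered density with a two-sided exponential one, and in \cite{Eit} a parameter is also chosen by continuity. The new step here is Lemma \ref{lem:bad}, which leads to a single crossing for $|X|$. From \cite{Mur} we keep the ideas of using Gr\"unbaum's inequality, differentiating in the exponent, and bounding $\|E-t\|_q$ from below through the equation $v^qe^v=\Gamma(q+1)$. We also keep the example showing optimality. No result of that paper is assumed.

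Section \ref{sec:gamma} collects what we need about the $\Gamma$ function, and Section \ref{sec:cross} contains the proof of Theorem \ref{thm:main}. Theorem \ref{thm:mean} is deduced in Section \ref{sec:mean}, and Theorems \ref{thm:shift} and \ref{thm:const} in Section \ref{sec:general}.

\section{The $\Gamma$ function}\label{sec:gamma}

The $\Gamma$ function enters through the formula, valid for $t\ge0$ and $q>0$,
\begin{equation}\label{eq:mom}
\Ex|E-t|^q=e^{-t}\big(\Gamma(q+1)+J_q(t)\big),\qquad J_q(t)=\int_0^tx^qe^x\,dx .
\end{equation}
Let $\psi=\Gamma'/\Gamma$ and let $\gamma=0.5772\ldots$ be Euler's constant. We recall from \cite[Section 1.2]{AAR} that $\psi(n+1)=1+\frac12+\dots+\frac1n-\gamma$ for positive integers $n$, and that for $s>0$
\begin{equation}\label{eq:psi}
0<\psi'(s+1)=\sum_{k\ge1}\frac1{(s+k)^2}<\frac1s .
\end{equation}
Convexity of $\ln\Gamma$ also gives $\psi(s+1)\le\ln\Gamma(s+2)-\ln\Gamma(s+1)=\ln(s+1)$.

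\begin{lemma}\label{lem:h}
The function $h(q)=\ln\Gamma(q+1)-q\psi(q+1)+q$ is increasing on $(0,\infty)$, and
\[
h(1)=\gamma>0.57,\qquad h(2)=\ln2-1+2\gamma>0.84,\qquad h(3)=\ln6-\tfrac52+3\gamma>1 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:psi}, $h'(q)=1-q\psi'(q+1)>0$. The values come from the formula for $\psi(n+1)$.
\end{proof}

\begin{lemma}\label{lem:ratio}
Let $p\ge q>0$ and $K=(p/q)^pe^{q-p}$. Then $K\ge1$ and
\[
\Gamma(p+1)\le Ke^{(p-q)\psi(q+1)}\,\Gamma(q+1).
\]
\end{lemma}

\begin{proof}
We have $\ln K=\int_q^p\ln(s/q)\,ds\ge0$. By \eqref{eq:psi}, $\psi(s+1)\le\psi(q+1)+\ln(s/q)$ for $s\ge q$. Integrate this over $[q,p]$.
\end{proof}

\section{Comparison with a shifted exponential distribution}\label{sec:cross}

This section is devoted to Theorem \ref{thm:main}. Fix $X$ and $q$.

\bigskip
\noindent\textbf{Notation.} For $t\ge0$ let $X_t$ be the positive multiple of $X$ with $\|X_t\|_q=\|E-t\|_q$. For $x\ge0$ put
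\[
D_t(x)=\Pr(|X_t|>x)-\Pr(|E-t|>x).
\]
This is a continuous function of $(t,x)$. We call $t$ \emph{bad} if there are $x,y$ with $t<x<y$ and $D_t(x)<0<D_t(y)$. By continuity, the set of bad $t$ is open in $[0,\infty)$.

\bigskip
We want $D_t$ to change sign only once, from $+$ to $-$. The next lemma shows that if this fails to the right of $t$, then $D_t$ has the correct sign to the left of $t$.

\begin{lemma}\label{lem:bad}
If $t$ is bad, then $t<\ln(1/\rho)$ and $D_t\ge0$ on $[0,t]$.
\end{lemma}

\begin{proof}
Take $x,y$ as in the definition. Since $\Pr(|E-t|>z)=e^{-t-z}$ for $z\ge t$, we have
\[
e^x\,\Pr(|X_t|>x)<e^{-t}<e^y\,\Pr(|X_t|>y).
\]
The function $e^z\,\Pr(|X_t|>z)$ is the sum of $e^z\,\Pr(X_t>z)$ and $e^z\,\Pr(-X_t>z)$, so one of these two is larger at $y$ than at $x$. Replacing $X$ by $-X$ changes neither $D_t$ nor $\rho$. We may thus assume that the function $u(z)=e^z\,\Pr(X_t>z)$, $z\in\er$, satisfies
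\[
u(x)<u(y),\qquad u(x)<e^{-t}.
\]
As $u(y)>0$, the function $\ln u$ is finite and concave on $(-\infty,y]$. Therefore $u$ is increasing on $(-\infty,x]$, and $0<u<e^{-t}$ there. In particular $\rho\le\Pr(X>0)=u(0)<e^{-t}$. Moreover, for $0\le z\le t$,
\begin{align*}
\Pr(|X_t|\le z)&=e^zu(-z)-e^{-z}u(z)\le(e^z-e^{-z})\,u(z)\\
&\le(e^z-e^{-z})\,e^{-t}=\Pr(|E-t|\le z),
\end{align*}
which means that $D_t(z)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The numbers in $[0,\infty)$ which are not bad form a closed set, and by Lemma \ref{lem:bad} this set contains $\ln(1/\rho)$. Let $t$ be its least element. Then $D_t\ge0$ on $[0,t]$. Indeed, if $t=0$, this is just $D_0(0)=0$. If $t>0$, then every $s<t$ is bad, so $D_s\ge0$ on $[0,s]$, and we let $s\to t$.

Integration by parts gives, for all $p>0$,
\[
\Ex|X_t|^p-\Ex|E-t|^p=p\int_0^\infty x^{p-1}D_t(x)\,dx,
\]
and both sides vanish for $p=q$. So if $D_t$ is never negative, it is identically zero and we are done. Otherwise let $c=\inf\{x:D_t(x)<0\}$. Then $D_t\ge0$ on $[0,c)$. All points where $D_t<0$ lie to the right of $t$, and $t$ is not bad, so $D_t\le0$ on $(c,\infty)$. Hence for $p>q$
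\[
\int_0^\infty x^{p-1}D_t(x)\,dx=\int_0^\infty x^{q-1}\big(x^{p-q}-c^{p-q}\big)D_t(x)\,dx\le0 .
\]
Thus $\|X_t\|_p\le\|E-t\|_p$, while $\|X_t\|_q=\|E-t\|_q$.
\end{proof}

\section{Log-concave random variables with mean 0}\label{sec:mean}

For Theorem \ref{thm:mean} only the shifts $t\le1$ matter, so we begin with them.

\begin{lemma}\label{lem:small}
For $0\le t\le1$ the function $q\mapsto\frac1q\|E-t\|_q$ is nonincreasing on $[1,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mom}, $m=\Ex|E-t|^q$ is the sum of $P=e^{-t}\Gamma(q+1)$ and $N=e^{-t}J_q(t)$. Let $m'$ be the derivative of $m$ in $q$. The derivative of $\frac1q\ln m-\ln q$ is nonpositive exactly when $m(q+\ln m)-qm'\ge0$.

Since $t\le1$, the term $N$ is nonincreasing in $q$, so $m'\le P\psi(q+1)$. Convexity of $x\ln x$ gives $m\ln m\ge P\ln P+(1+\ln P)N$. Also $1+\ln P\ge0$, because $t\le1\le\Gamma(q+1)$. Therefore
\[
m(q+\ln m)-qm'\ge P\big(q+\ln P-q\psi(q+1)\big)+qN=P\Big(h(q)-t+\frac{J_q(t)}{\Gamma(q)}\Big),
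\]
and it remains to see that $t-J_q(t)/\Gamma(q)\le h(q)$. We use Lemma \ref{lem:h}. For $q\ge3$ we have $h(q)>1\ge t$. By convexity, $\Gamma\le1$ on $[1,2]$ and $\Gamma\le2$ on $[2,3]$. As $e^x\ge ex$, we get
\begin{align*}
t-\frac{J_q(t)}{\Gamma(q)}&\le t-e\int_0^tx^3\,dx=t-\frac{et^4}4\le\frac34e^{-1/3}<0.54<h(1)&&\text{for }1\le q\le2,\\
t-\frac{J_q(t)}{\Gamma(q)}&\le t-\frac e2\int_0^tx^4\,dx\le t-\frac{t^5}5\le\frac45<h(2)&&\text{for }2\le q\le3 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
We may assume that $X$ is nonconstant. Then $\rho\ge1/e$. This is Gr\"unbaum's inequality \cite{Gru}, and we recall a standard proof. If $S(x)=\Pr(X>x)$, then $S(X)$ is uniform on $(0,1)$ and $\ln S$ is concave, so by Jensen's inequality $\ln S(0)\ge\Ex\ln S(X)=-1$. The same applies to $-X$. Thus Theorem \ref{thm:main} holds with some $t\le1$, and Lemma \ref{lem:small} finishes the proof.
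\end{proof}

The following by-product is not used elsewhere in the article.

\begin{remark}
\normalfont
For all real $p\ge q\ge4$, the largest value of $\|X\|_p/\|X\|_q$ over centered log-concave $X$ is attained at $E-1$. Together with Eitan's result for $q=2$, this gives the inequality in \cite[Conjecture 16]{Eit}.

It suffices to show that $\|E-t\|_p/\|E-t\|_q$ is nondecreasing in $t\in(0,1]$. Let $m=\Ex|E-t|^s$. By \eqref{eq:mom}, $\partial_t\ln\|E-t\|_s=(t^s/m-1)/s$. We need this to be nondecreasing in $s\ge4$, which amounts to
\[
mt^{-s}\ge1+s\,\frac{\partial_sm}{m}+s\ln\frac1t .
\]
As in Lemma \ref{lem:small}, $\partial_sm\le m\psi(s+1)$. Also $m\ge\Gamma(s+1)/e>1$, so $mt^{-s}\ge m+s\ln\frac1t$. We are left with $\Gamma(s+1)/e\ge1+s\psi(s+1)$. At $s=4$ this reads $8.82\ldots\ge7.02\ldots$, and for $s\ge4$ the difference of the two sides has derivative $(\Gamma(s+1)/e-1)\psi(s+1)-s\psi'(s+1)>7-1>0$.
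\end{remark}

\section{Arbitrary real log-concave random variables}\label{sec:general}

\subsection{Proof of Theorem \ref{thm:shift}}

The function $R(t)=\|E-t\|_p/\|E-t\|_q$ is continuous on $[0,\infty)$, and $R(0)>1$. By dominated convergence $\|E/t-1\|_s\to1$ as $t\to\infty$ for each $s>0$, so $R(t)\to1$. Hence $R$ attains its maximum. By Theorem \ref{thm:main} this maximum bounds the ratio for every nonconstant log-concave variable, and for a nonzero constant the ratio is $1$. \qed

\subsection{Analysis of shifted exponential distributions}

It remains to prove Theorem \ref{thm:const}. The constant comes from one lower bound. Note that $w<\frac13$ and $\ln w=-1-w$.

\begin{lemma}\label{lem:lower}
Let $q\ge1$, $t\ge0$ and $a=e^{\psi(q+1)}$. Then $\|E-t\|_q\ge w\max(a,t)$.
\end{lemma}

\begin{proof}
Put $v=wa$. Since $a\le q+1$ and $w<h(1)\le h(q)$,
\[
\ln(v^qe^v)=q\psi(q+1)-q+w(a-q)\le q\psi(q+1)-q+h(q)=\ln\Gamma(q+1).
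\]
It follows that $\Gamma(q+1)+J_q(t)\ge v^qe^t$. This is immediate for $t\le v$, and for $t>v$ we use $J_q(t)\ge v^q(e^t-e^v)$. By \eqref{eq:mom}, $\|E-t\|_q\ge v=wa$.

If $t>a$, then $t>e^{\psi(2)}=e^{1-\gamma}>\frac32$, and so $\|E-t\|_q\ge|\Ex(E-t)|=t-1\ge\frac t3\ge wt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
By Theorem \ref{thm:main} it is enough to prove the inequality for $X=E-t$ with $t\ge0$. Let $b=\max(a,t)$, with $a$ as above. By Lemma \ref{lem:ratio},
\[
\Gamma(p+1)\le Kb^{p-q}\,\Gamma(q+1),\qquad J_p(t)\le t^{p-q}J_q(t)\le Kb^{p-q}J_q(t).
\]
We add these inequalities and use \eqref{eq:mom} and Lemma \ref{lem:lower} to obtain
\[
\|X\|_p^p\le\Big(\frac pq\Big)^p\Big(\frac be\Big)^{p-q}\|X\|_q^q\le\Big(\frac pq\Big)^p\Big(\frac1{ew}\Big)^{p-q}\|X\|_q^p .
\]
Since $\frac1{ew}=C_0$, this is the required bound.

For optimality we use the example from \cite{Mur}. Fix $\lambda\ge1$ and take $p=\lambda q$, $t=wq$. Then
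\[
J_q(t)\le t^qe^t=(q/e)^q\le\int_q^\infty x^qe^{-x}\,dx\le\Gamma(q+1).
\]
Hence $\Ex|E-t|^q\le2e^{-t}\Gamma(q+1)$, while $\Ex|E-t|^p\ge e^{-t}\Gamma(p+1)$. This gives
\[
\frac qp\cdot\frac{\|E-t\|_p}{\|E-t\|_q}\ge2^{-1/q}\,C_0^{1-1/\lambda}\cdot\frac{\Gamma(p+1)^{1/p}/p}{\Gamma(q+1)^{1/q}/q}.
\]
By Stirling's formula $\Gamma(s+1)^{1/s}/s\to1/e$ as $s\to\infty$, so the right hand side tends to $C_0^{1-1/\lambda}$ as $q\to\infty$. Letting $\lambda\to\infty$ shows that $C_0$ is the least absolute constant.
\end{proof}

\end{document}
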